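\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\He}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\fe}{\mathfrak e}

\begin{document}

\title[Minkowski and Willmore inequalities in the Heisenberg group]{Minkowski and Willmore inequalities via inverse mean curvature flow in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish Geroch-type monotonicity formulas for the weak inverse mean curvature flow in the Heisenberg group $\He^n$, $n\ge2$, for the sub-Riemannian metric and for its Riemannian approximations. The relevant quantity is the integral of $H+\lambda$, where $H$ is the horizontal mean curvature and $\lambda$ is the Levi curvature. We obtain a Minkowski inequality for all smooth outward minimizing sets, with a constant which is asymptotically optimal as $n\to\infty$. For $n\ge3$ we also prove a monotonicity formula for the integral of $H^2$, and the Willmore inequality for every smooth bounded domain. The Minkowski inequality with integrand $H+c\lambda$ holds if and only if $0<c\le1$. In $\He^1$ the Willmore and Heintze--Karcher inequalities fail with every positive constant.
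\end{abstract}
\maketitle

\section{Introduction}
Throughout, $E$ is a nonempty bounded open subset of the Heisenberg group $\He^n$ with smooth boundary, $\Omega=\He^n\setminus\overline E$ and $Q=2n+2$. We write $P$ for the horizontal perimeter, $\sigma$ for the perimeter measure, $\nu$ for the outer horizontal unit normal and $H=\dv\nu$ for the horizontal mean curvature. The inverse mean curvature flow (IMCF) of $\partial E$ is described by the level sets $\Sigma_s=\{u=s\}$ of a solution to
\begin{equation}\label{imcf}
\dv\frac{\nabla_\eps u}{|\nabla_\eps u|}=|\nabla_\eps u|\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\eps=0$ corresponds to the sub-Riemannian metric and $\eps\in(0,1]$ to its left-invariant Riemannian approximations. Pisante and Vecchi \cite{PV} constructed proper Lipschitz weak solutions of \eqref{imcf}, in the sense of Huisken and Ilmanen \cite{HI}, by Moser's method \cite{Mo}; see also \cite{CZ} for $n=1$. They left open whether these solutions satisfy curvature bounds and Geroch monotonicity formulas.

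In Euclidean space such formulas are the main reason for studying the flow, since they yield the Minkowski and Willmore inequalities \cite{GL,FS,AFM}. The Riemannian theory gives nothing as $\eps\to0$, because the Ricci curvature is not bounded below uniformly in $\eps$. In fact, Fogagnolo, Pinamonti and Verzellesi \cite{FPV} recently proved that no inequality $\int H\,d\sigma\ge cP(E)^{2/3}$ holds in $\He^1$, even for ellipsoids. The inequalities of Michael--Simon type in \cite{Mt} involve the vertical component of the normal in addition to $H$.

We show that the Euclidean program can be carried out when $n\ge2$, provided the total mean curvature is corrected. At a noncharacteristic point let $\mathcal V=\{\nu,J\nu\}^\perp$ be the complex part of the horizontal tangent space. The \emph{Levi curvature} $\lambda$ is the trace of the horizontal second fundamental form on $\mathcal V$, divided by $2n-2$. Set
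\[
P^*(E)=\inf\{P(F):F\supset E\text{ bounded}\},
\]
and call $E$ \emph{outward minimizing} if $P^*(E)=P(E)$. Let $I_n>0$ be the best constant in the isoperimetric inequality $P(F)\ge I_n|F|^{(Q-1)/Q}$. Our main result is the following Minkowski inequality.

\begin{theorem}\label{T1}
Let $n\ge2$. If $E$ is outward minimizing, then
\begin{equation}\label{mink}
\int_{\partial E}(H+\lambda)\,d\sigma\ \ge\ c_n\,I_n^{\frac Q{Q-1}}\,P(E)^{\frac{Q-2}{Q-1}},
\end{equation}
where
\[
c_n=\frac{\kappa-1-\frac3{2n}}{\big(\kappa-1+\frac1{Q-1}\big)\big(\kappa+\frac2{Q-1}\big)}>0,\qquad \kappa=1+\sqrt{2/n}.
\]
For arbitrary $E$ the same holds with $(H+\lambda)_+$ on the left and $P^*(E)$ on the right.
\end{theorem}

Notice that $c_n\to1$. Pansu balls are isoperimetric \cite{CKL1}, and they give equality in \eqref{mink} with $c_n$ replaced by $(Q-1)^2/(Q(Q-2))$. Thus the constant is asymptotically optimal; this remark is our only use of \cite{CKL1}. Convex bodies are outward minimizing, as one sees by slicing with horizontal lines, and they satisfy $0\le(2n-2)\lambda\le H$. Hence for $n\ge2$ they obey a Minkowski inequality with $H$ alone, in contrast with \cite{FPV}.

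The correction is dictated by the first variation. The variation of $\int H\,d\sigma$ contains terms without a sign which involve the vertical component of the normal. In the variation of $\int(H+\lambda)\,d\sigma$ all of them cancel. In the notation of Section 2, for a horizontal normal speed $f$ supported away from the characteristic set,
\begin{equation}\label{var}
\delta\!\int(H+\lambda)\,d\sigma=\int f\Big(H^2-(k-2\lambda)^2-\tfrac{2n}{n-1}|b|^2-\tfrac{n+1}{n-1}|A_0|^2-\tfrac{n-2}{n-1}|A_-|^2\Big)d\sigma .
\end{equation}
This replaces Newton's inequality. The negative terms vanish on Pansu spheres, which are umbilic with $k=2\lambda$ in the sense of \cite{CCHY}.

For $n\ge3$ the correction is unnecessary once $H$ is raised to a power slightly larger than one.

\begin{theorem}\label{T2}
Let $n\ge3$ and $1+\frac1{2(n-1)^2}\le q\le Q-1$. There is $c(n)>0$ such that, for every $E$,
\[
\int_{\partial E}H_+^q\,d\sigma\ge c(n)\,P^*(E)^{1-\frac q{Q-1}} .
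\]
In particular the Willmore inequality $\int_{\partial E}|H|^{Q-1}d\sigma\ge c(n)$ holds.
\end{theorem}

Both theorems follow from integral inequalities for the functions $u^\eps_p=(1-p)\log v^\eps_p$, where $v_p^\eps$ is the Riemannian $p$-capacitary potential of $E$. In the limit these become monotonicity formulas for the weak flow. To state them, let $\omega$ be the symplectic form on the horizontal space and put
\[
\Theta=|\nabla_0u|\,(\omega-\nu\wedge J\nu),\qquad \nu=\nabla_0u/|\nabla_0u|,
\]
with $\Theta=0$ where $\nabla_0u=0$. For smooth $u$ we have $(2n-2)|\nabla_0u|\lambda=\ip{\dv\Theta}{J\nu}$ by \eqref{tensors} below. For Lipschitz $u$ with $\dv\Theta\in L^2_{loc}$ we take this as the definition of $\lambda$. Integrals over $\Sigma_s$ are defined for a.e.\ $s$ by the coarea formula $|\nabla_\eps u|\,dx=d\sigma_\eps\,ds$.

\begin{theorem}\label{T3}
Let $n\ge2$ and $\eps\in[0,1]$. Suppose that $\Omega$ is connected and satisfies the exterior uniform gauge-ball condition of \cite{PV}. Let $u$ be a weak solution of \eqref{imcf} obtained as in \cite{PV}, as a locally uniform limit of $u^{\eps_j}_{p_j}$ with $p_j\to1$. Here $\eps_j=\eps$ if $\eps>0$, while $\eps_j\downarrow0$ and $p_j-1=o(\eps_j^2)$ if $\eps=0$. Then $\dv\Theta\in L^2_{loc}(\Omega)$. Set
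\[
H=|\nabla_\eps u|,\qquad \rho=\frac{|\nabla_0u|}{|\nabla_\eps u|},\qquad M(s)=\int_{\Sigma_s}(H+\rho^3\lambda)\,d\sigma_\eps .
\]
The following hold in the sense of distributions on $(0,\infty)$.
\begin{enumerate}
\item If $\eps=0$, then
\[
M'\le\int_{\Sigma_s}\Big(H-\frac{(H-2n\lambda)^2}{H}\Big)d\sigma\le\kappa_nM,\qquad \kappa_n=4n(\sqrt{n+1}-\sqrt n)^2<1 .
\]
If moreover $E$ is outward minimizing, then $M(s)\le e^{\kappa_ns}\int_{\partial E}(H+\lambda)\,d\sigma$ for a.e.\ $s$, the last integrand being computed on the smooth hypersurface $\partial E$.
\item If $\eps>0$, then $M'\le 2M$.
\item If $n\ge3$, then for every $\eps\in[0,1]$
\[
\frac d{ds}\int_{\Sigma_s}H^2d\sigma_\eps\le\int_{\Sigma_s}\Big(H^2-(n-1)\frac{(Tu)^2}{H^2}\Big)d\sigma_\eps .
\]
\end{enumerate}
\end{theorem}

The last result shows that neither the correction in Theorem \ref{T1} nor the exclusion of $\He^1$ in Theorem \ref{T2} can be avoided. Here $B_r$ is the Kor\'anyi ball of radius $r$.

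\begin{theorem}\label{T4}
\begin{enumerate}
\item Let $n\ge2$ and $c\in\R$. The infimum of $P(E)^{-\frac{Q-2}{Q-1}}\int_{\partial E}(H+c\lambda)\,d\sigma$ over outward minimizing sets is positive if and only if $0<c\le1$.
\item Let $n=1$, $q>-3$, $q\ne0$ and $\delta>0$. There is an outward minimizing set $E$ with $B_1\subset E\subset B_{1+\delta}$, such that $H>0$ away from two characteristic points and $\int_{\partial E}H^q\,d\sigma<\delta$.
\end{enumerate}
\end{theorem}

The case $q=-1$ concerns the Heintze--Karcher inequality $\int H^{-1}d\sigma\ge c|E|$, whose validity was asked by Montefalcone (see \cite{CZ}). It is asserted in \cite[Theorem 1.4]{CZ} with the constant of the Pansu sphere. By \cite{FPV} that sphere is not a minimizer, and the best constant was left open. Theorem \ref{T4} shows that it is zero.

Let us comment on the proofs. The use of divergence identities along the level sets of $p$-capacitary potentials is due, in Euclidean space, to Agostiniani, Fogagnolo and Mazzieri \cite{AFM}. The strong convergence of the gradients as $p\to1$ on Riemannian manifolds is due to Benatti, Pluda and Pozzetta \cite{BPP}. The structure equations of Section 2 are of the kind used in \cite{CHMY,CCHY,CKL2}. The new ingredient is a pair of vector fields whose divergences have the required sign \emph{uniformly in $\eps$}, despite the Ricci curvature. The first is a Riemannian version of \eqref{var}, and it allows us to work entirely with $\eps>0$, where boundary regularity is available. The examples in Theorem \ref{T4} exploit an indefinite term in the second variation, which appears in $\He^1$ in \cite{FPV}. We amplify its effect by iteration. For $n\ge2$ each step concentrates curvature on sparse small balls, in the spirit of \cite{CM}.

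Two questions remain open. Pansu spheres are critical for the quotient in \eqref{mink} under the variations in \eqref{var}, and we expect them to be the minimizers, but we do not prove this. We also do not know whether the Willmore inequality holds in $\He^2$.

The paper is organized as follows. Section 2 contains notation and the variation formulas, and Section 3 the two divergence identities. In Section 4 we integrate them along $p$-capacitary potentials, and in Section 5 we study the limit $p\to1$. Section 6 constructs the perturbations needed for Theorem \ref{T4}. The main results are proved in Section 7.

\section{Basic notations and preliminary results}
We use the frame $X_i=\partial_{x_i}-\frac{y_i}2\partial_t$, $Y_i=\partial_{y_i}+\frac{x_i}2\partial_t$, $T=\partial_t$, and the Kor\'anyi norm $\|(z,t)\|=(|z|^4+16t^2)^{1/4}$. The horizontal fields are also denoted by $E_1,\dots,E_{2n}$. For $\eps>0$ they form an orthonormal frame together with $E_0=\eps T$. Divergences and volume integrals refer to Lebesgue measure, and the area $\sigma_\eps$ is normalized accordingly, so that $\sigma_\eps\ge\sigma_0=\sigma$. We set
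\[
m=n-1,\qquad JX_i=Y_i,\quad JY_i=-X_i,\quad JT=0,\qquad\omega_{ij}=\ip{JE_i}{E_j},
\]
so that $[E_i,E_j]=\omega_{ij}T$. Let $D$ denote differentiation of components in this frame. Commuting derivatives gives, for any vector field $V$,
\begin{equation}\label{null}
\dv(V\dv V-D_VV)=(\dv V)^2-\tr(DV\circ DV)+\ip{JV}{D_TV}.
\end{equation}

Let $u$ be smooth with $h=|\nabla_0u|>0$. Put $\nu=\nabla_0u/h$, $e=J\nu$, $a=Tu/h$ and $S=T-a\nu$. The tangent space of a level set is $\mathcal V\oplus\R e\oplus\R S$. We write $\nabla'$ for the $\mathcal V$-component of $\nabla_0$, and $\nabla^\Sigma f=\nabla'f+(ef)e$. The commutation relations give
\begin{equation}\label{struct}
\begin{gathered}
D_\nu\nu=\nabla^\Sigma\log h+ae,\qquad D_T\nu=\nabla^\Sigma a+a\nabla^\Sigma\log h,\qquad D_e\nu=ke+b,\\
D_V\nu=\ip bV e+\big(A_++A_-+\tfrac a2J\big)V\qquad(V\in\mathcal V).
\end{gathered}
\end{equation}
Here $k\in\R$, $b\in\mathcal V$, and $A_+$, $A_-$ are symmetric on $\mathcal V$ and respectively commute and anticommute with $J$. Thus $\tr A_+=2m\lambda$ and $H=k+2m\lambda$. We set $A_0=A_+-\lambda I$ and
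\[
|A|^2=k^2+2|b|^2+|A_+|^2+|A_-|^2,\qquad \Lambda=2mk\lambda-|b|^2-|A_+|^2+|A_-|^2,\qquad \fe=ea-\tfrac12a^2 .
\]
For a field $V$ tangent to the level sets, $\dv_\sigma V=h^{-1}\dv(hV)$ is its divergence with respect to $\sigma$. From $\dv(J\nabla_0u)=-nTu$ and $Th=\nu(Tu)$ we get
\begin{equation}\label{divs}
\dv_\sigma e=-na,\qquad\dv_\sigma S=-aH .
\end{equation}
Let $\omega'=\omega-(\nu\otimes e-e\otimes\nu)$, so that $\Theta=h\omega'$, and write $(\dv B)_i=\sum_jE_jB_{ij}$ for a matrix $B$. Then \eqref{struct} and \eqref{divs} yield
\begin{equation}\label{tensors}
\dv\big(h(I-\nu\otimes\nu)\big)=-h(H\nu+ae),\qquad \dv\Theta=h(2m\lambda e-b+ma\nu).
\end{equation}
For the second formula, expand $\dv\Theta=-J\nabla_0h-hD_e\nu-\nu\dv(he)+hJD_\nu\nu+e\dv(h\nu)$.

\begin{lemma}\label{Lvar}
We have $\dv_\sigma(Jb)=\Lambda-m\fe$. If a hypersurface moves with velocity $f\nu$, then $d\sigma$ varies by $fH\,d\sigma$ and
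\[
\dot a=-Sf,\qquad \dot H=-\dv_\sigma\nabla^\Sigma f-\big(|A|^2-2ea+\tfrac{n+1}2a^2\big)f,\qquad 2m\dot\lambda=-Lf,
\]
where
\[
Lf=\dv_\sigma\nabla'f+\ip B{\nabla^\Sigma f}+c'f,\qquad B=3Jb-mae,\qquad c'=|b|^2+|A_+|^2+|A_-|^2+\tfrac m2a^2 .
\]
Moreover $2mS\lambda=La$.
\end{lemma}

\begin{proof}
Consider the one-form $\gamma(V)=\ip{D_V\nu}e$. It satisfies $d\gamma(V,V')=2\ip{JD_V\nu}{D_{V'}\nu}$ and
\[
\gamma(e)=k,\qquad\gamma|_{\mathcal V}=\ip b\cdot,\qquad\gamma(\nu)=e\log h+a,\qquad\gamma(T)=ea+a\,e\log h .
\]
Since $(Jb)_j=\sum_i\omega'_{ij}\gamma(E_i)$, summing over an orthonormal basis of $\mathcal V$ we find
\[
\dv_\sigma(Jb)=h^{-1}\gamma(\dv\Theta)-\sum_V\ip{JD_V\nu}{D_{JV}\nu}-m\gamma(T).
\]
The sum equals $|A_+|^2-|A_-|^2+\frac m2a^2$, and the first claim follows from \eqref{tensors}.

By linearity it suffices to prove the variation formulas for $f=1/h$, in which case the dot is the derivative $f\nu$. The formulas for $d\sigma$ and $a$ follow from $\dv\nu=H$ and $\nu a=S\log h$. The one for $H$ is \eqref{null} with $V=\nu$, together with $\tr(D\nu\circ D\nu)=|A|^2-\frac m2a^2$. Next,
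\[
\nu k=d\gamma(\nu,e)+e\gamma(\nu)+\gamma([\nu,e]),\qquad [\nu,e]=T+JD_\nu\nu-ke-b,
\]
which gives
\[
\dot k=-eef+a\,ef+3\ip{Jb}{\nabla'f}+(2ea-a^2-k^2-|b|^2)f .
\]
Subtracting from $\dot H$ and using $\dv_\sigma\nabla^\Sigma f=\dv_\sigma\nabla'f+eef-na\,ef$, we obtain $2m\dot\lambda=-Lf$. Finally, vertical translations have velocity $T=a\nu+S$ and preserve $\lambda$, whence $2mS\lambda=La$.
\end{proof}

Integrating by parts, for $f$ supported away from the characteristic set we obtain
\begin{equation}\label{varH}
\delta\!\int H\,d\sigma=\int f\big(H^2-|A|^2+2ea-\tfrac{n+1}2a^2\big)d\sigma,\qquad
\delta\!\int2m\lambda\,d\sigma=\int f\big(2m\lambda H-c'+\dv_\sigma B\big)d\sigma .
\end{equation}
Since $\dv_\sigma B=3\Lambda-3m\fe-m\,ea+mna^2$, this proves \eqref{var}.

At a point where $\nabla_0u=0$ and $Tu\ne0$, the antisymmetric part of $(E_iE_ju)_{i,j\ge1}$ is nondegenerate. The kernel of this matrix is therefore isotropic, and its rank is at least $n$. This has two consequences.
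\begin{itemize}
\item[(C1)] The set $\{\nabla_0u=0,\ Tu\neq0\}$ lies locally in a submanifold of codimension $n$. For $n\ge2$ it is removable for the divergence of bounded vector fields.
\item[(C2)] If $U$ is a smooth defining function of $E$, then $|\nabla_0U|^{-r}$ is integrable on $\partial E$ with respect to Euclidean area for $r<n$.
\end{itemize}

\section{Two pointwise divergence identities}
In this section $n\ge2$, $\eps\in(0,1]$, and $u$ is smooth with $W=|\nabla_\eps u|>0$. We put $N=\nabla_\eps u/W$, $H_\eps=\dv N$ and $\ell=\log W$, and write $\nabla^T$ for the component of $\nabla_\eps$ orthogonal to $N$. In view of (C1) we compute where $h>0$.

Let $\theta=\arctan(\eps a)$, $\rho=\cos\theta=h/W$ and $\zeta=\sin\theta$. Then $N=\rho\nu+\zeta E_0$, and $\hat S=\eps\rho S=\rho E_0-\zeta\nu$ is a unit tangent vector. A hat on $k,\lambda,b,A_\pm,A_0$ denotes multiplication by $\rho$, and
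\[
\varsigma=\hat S\theta,\qquad\chi=\nabla'\theta,\qquad\eta=\eps\rho^2\fe,\qquad d=\hat k-2\hat\lambda .
\]
We have $D_VN=\rho D_V\nu+(V\theta)\hat S$ and $D_S\nu=\nabla^\Sigma a-a^2e$. Hence the symmetric part of $DN$ on $N^\perp$ has squared norm
\[
\mathcal S=\rho^2|A|^2+\varsigma^2+2|\chi|^2+2\eta^2,
\]
and
\begin{equation}\label{trace}
H_\eps=\varsigma+d+2n\hat\lambda,\qquad \tr(DN\circ DN)=\mathcal S-\tfrac{m+\zeta^2}2\rho^2a^2,\qquad D_NN=\nabla^T\ell+\rho^2ae .
\end{equation}
Note that $|\rho a|=|Tu|/W\le1/\eps$. By \eqref{struct} and \eqref{divs},
\[
\ip{JN}{D_TN}=\rho^2(ea+a\,e\log h),\qquad\dv(\rho^2ae)=(1-2\zeta^2)\rho^2ea-n\rho^2a^2-\rho^2a\,e\log h .
\]
Inserting these in \eqref{null} with $V=N$ gives
\begin{equation}\label{ric}
\dv(H_\eps N-\nabla^T\ell)=H_\eps^2-\mathcal S+2\rho^4\fe-\tfrac{m+\zeta^2}2\rho^2a^2 .
\end{equation}
The last two terms are not bounded uniformly in $\eps$. The next proposition cancels both of them. Define
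\[
\M_\eps=H_\eps+\rho^3\lambda,\qquad \cN=H_\eps^2+\varsigma^2+d^2+|\hat b|^2+|\chi|^2 .
\]

\begin{proposition}\label{PZ}
The vector field
\[
Z=\M_\eps N-\nabla^T\ell+\tfrac1{2m}\big(-\rho^2\nabla'\ell+3\rho\zeta\chi-6m\rho\zeta\hat\lambda\hat S+3\rho J\hat b-m\rho^2ae\big)
\]
satisfies
\begin{equation}\label{divZ}
\begin{aligned}
\dv Z={}&H_\eps^2-\varsigma^2-d^2+2\zeta^2\hat\lambda(H_\eps-\hat\lambda)+(6\zeta^2-2)\hat\lambda\varsigma-2\eta^2
-\tfrac{m+2+\zeta^2}m|\hat A_0|^2-\tfrac{m-1+\zeta^2}m|\hat A_-|^2\\
&-\tfrac1m\big[(2m+2+\zeta^2)|\hat b|^2+6\zeta\ip{J\hat b}\chi+(2m-1+4\zeta^2)|\chi|^2\big].
\end{aligned}
\end{equation}
For $\kappa\in(1,2]$ let $\mathcal G=\kappa H_\eps\M_\eps-\dv Z$. Then
\begin{equation}\label{G}
\mathcal G\ge\big(\kappa-1-\tfrac3{2n}\big)H_\eps^2+\tfrac1{8n}\cN,\qquad\ip Z{\nabla^T\ell}\le C(n)(\cN+\eps^{-2}).
\end{equation}
If $\kappa=2$, we also have $\mathcal G\ge\rho^2G_0\ge0$, where
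\[
G_0=(\kappa-1)H_\eps^2+\varsigma^2+d^2+\hat\lambda(\kappa H_\eps+2\varsigma).
\]
\end{proposition}

\begin{proof}
Let $\psi=\psi(a)$ and $f=1/h$. By Lemma \ref{Lvar},
\[
f\dv(2m\psi\lambda\nu)=-\psi Lf-2m\psi'\lambda Sf+2mf\psi\lambda H .
\]
We move all derivatives off $f$, using $\dv_\sigma(fV)=f\dv V$ for tangent $V$, and then use $2mS\lambda=La$ and \eqref{divs}. The result is that
\[
\mathcal Y=2m\psi\lambda\nu-\psi\nabla'\log h-\psi'\nabla'a+\psi B+2m\psi'\lambda S
\]
satisfies
\[
\dv\mathcal Y=\psi''(2m\lambda Sa-|\nabla'a|^2)+2\psi'\ip B{\nabla^\Sigma a}+(\psi-a\psi')(2m\lambda H-c')+\psi\dv_\sigma B .
\]
Choose $\psi=\rho^2$, so that $\psi'=-2\eps^2a\rho^4$, $\psi''=\eps^2\rho^4(8\zeta^2-2)$ and $\psi-a\psi'=\rho^2(1+2\zeta^2)$. Since $\nu=\rho N-\zeta\hat S$ and $\log h=\ell+\log\rho$, we have $Z=H_\eps N-\nabla^T\ell+\mathcal Y/2m$. Moreover
\begin{align*}
\dv\mathcal Y={}&(8\zeta^2-2)(2m\hat\lambda\varsigma-|\chi|^2)-12\zeta\ip{J\hat b}\chi-4m\rho^4\fe+m(m+\zeta^2)\rho^2a^2\\
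&+\rho^2\big[(1+2\zeta^2)(2m\lambda H-|b|^2-|A_+|^2-|A_-|^2)+3\Lambda\big].
\end{align*}
Divide by $2m$ and add \eqref{ric}. The terms $\rho^4\fe$ and $\rho^2a^2$ cancel, and $|A_+|^2=2m\lambda^2+|A_0|^2$ gives \eqref{divZ}.

Since $6|\zeta||\hat b||\chi|\le\frac94|\hat b|^2+4\zeta^2|\chi|^2$, it follows that
\[
\mathcal G\ge\rho^2G_0+\zeta^2G_1+|\hat b|^2+|\chi|^2,\qquad G_1=(\kappa-1)H_\eps^2+\varsigma^2+d^2+2\hat\lambda^2-2\hat\lambda(H_\eps+2\varsigma).
\]
Substitute $2n\hat\lambda=H_\eps-\varsigma-d$ and use $2|\varsigma d|\le\varsigma^2+d^2$ in $G_0$ and $2|\varsigma d|\le2\varsigma^2+d^2/2$ in $G_1$. For $n\ge2$ this gives
\begin{align*}
G_0&\ge\big(\kappa-1+\tfrac1{2n}\big)H_\eps^2+\tfrac14\varsigma^2+\tfrac34d^2-\tfrac{|H_\eps\varsigma|}{2n}-\tfrac{|H_\eps d|}n\ \ge\ (\kappa-1)H_\eps^2+\tfrac18(\varsigma^2+d^2),\\
G_1&\ge\big(\kappa-1-\tfrac1n\big)H_\eps^2+\varsigma^2+\tfrac34d^2-\tfrac{|H_\eps\varsigma|}n-\tfrac{|H_\eps d|}n\ \ge\ \big(\kappa-1-\tfrac{41}{30n}\big)H_\eps^2+\tfrac18(\varsigma^2+d^2).
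\end{align*}
This proves the first inequality in \eqref{G} and the last claim. For the second inequality, the tangential part of $Z$ is $-\nabla^T\ell-\frac{\rho^2}{2m}\nabla'\ell+R$ with $|R|^2\le C(\cN+\eps^{-2})$, so that $\ip Z{\nabla^T\ell}\le|R|^2/4$.
\end{proof}

When $n\ge3$ it is enough to cancel the term $\rho^4\fe$ alone.

\begin{proposition}\label{PX}
If $n\ge3$, the field $\mathcal X=H_\eps N-\nabla^T\ell+\frac2m\rho^3J\hat b$ satisfies
\[
\dv\mathcal X\le H_\eps^2-2|\hat b|^2-\tfrac m2\rho^2a^2-\tfrac2m\rho^3\ip{J\hat b}{\nabla^T\ell}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{Lvar},
\[
\dv(\rho^4Jb)=\rho^4(\Lambda-m\fe)-3\zeta\rho^2\ip{J\hat b}\chi-\rho^3\ip{J\hat b}{\nabla^T\ell}.
\]
By \eqref{ric} it remains to check that $\mathcal S-\frac2m\rho^4\Lambda+\frac6m\zeta\rho^2\ip{J\hat b}\chi\ge2|\hat b|^2$. The terms in $\hat k,\hat\lambda$ add up to $(\hat k-2\rho^2\hat\lambda)^2+(2m+4\rho^2\zeta^2)\hat\lambda^2$. The coefficient of $|\hat A_0|^2$ is positive, and that of $|\hat A_-|^2$ is $1-2\rho^2/m\ge0$. The terms in $\hat b,\chi$ are at least $\big(2+\frac{2\rho^2}m-\frac{9\zeta^2\rho^4}{2m^2}\big)|\hat b|^2\ge2|\hat b|^2$.
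\end{proof}

\section{Uniform integral estimates for $p$-capacitary potentials}
Let $n\ge2$, $\Omega$ connected, $\eps\in(0,1]$ and $1<p<2$. Put $v=v^\eps_p$ and $u=u_p^\eps$, extended by $v=1$, $u=0$ in $E$. By standard regularity theory \cite{Li} and Hopf's lemma, $u\in C^1(\overline\Omega)$, $W>0$ on $\partial E$, and $u$ is smooth up to the boundary on $\{W>0\}$. Moreover $u$ is proper, and $W$ is bounded because it tends to zero at infinity \cite[Proposition 8.1]{PV}. With $w=W^{p-1}e^{-u}$, the equation reads $\dv(wN)=0$, that is,
\begin{equation}\label{eq}
H_\eps=W-(p-1)N\ell=-N\log w .
\end{equation}
Hence for $\varphi\ge0$
\begin{equation}\label{flux}
\int_\Omega\varphi(u)e^{-u}W^p=\cC\int_0^\infty\varphi\,ds,\qquad\cC=\int_{\partial E}W^{p-1}d\sigma_\eps .
\end{equation}

\begin{lemma}\label{Lbasic}
For fixed $\eps$, the function $W$ is bounded on $\partial E$ independently of $p$. Let $p\to1$ along a sequence, with $\eps$ allowed to vary, and suppose that $\cC\to\cC_\infty<\infty$. Then $|\{u\le s\}|$ stays bounded for each $s$, we have $\cC_\infty\ge P^*(E)$, and for $\alpha>\frac Q{Q-1}$
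\begin{equation}\label{vol}
\limsup\max\Big\{\int_\Omega e^{-\alpha u},\int_\Omega w^\alpha\Big\}\le\frac{\alpha}{\alpha-\frac Q{Q-1}}\Big(\frac{\cC_\infty}{I_n}\Big)^{\frac Q{Q-1}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be the Riemannian distance from $E$. It is smooth on a collar $\{0\le r\le r_0\}$, where $\Delta r\le K$ for some $K>0$. The function $e^{-Kr/(p-1)}$ is $p$-subharmonic there. Normalized affinely to be $1$ at $r=0$ and $0$ at $r=r_0$, it lies below $v$. Thus $W\le K/(1-e^{-Kr_0})$ on $\partial E$.

The isoperimetric inequality implies the Sobolev inequality with exponent $p$ and constant $S_p=\frac{p(Q-1)}{(Q-p)I_n}$. Apply it to $\min\{1,e^{s/(p-1)}v\}$ and use \eqref{flux} to obtain
\[
|\{u\le s\}|^{1-p/Q}\le S_p^p\,(p-1)^{1-p}\,\cC e^s .
\]
Integration in $s$ gives \eqref{vol} for $e^{-\alpha u}$. The bound for $w^\alpha$ follows from $W^{\alpha(p-1)}\le1+\alpha(p-1)W^p$ and \eqref{flux}. Finally, by the coarea formula,
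\[
sP^*(E)\le\int_{\{u<s\}}W\le\cC(e^s-1)+(p-1)|\{u<s\}| .
\]
Let $p\to1$ and then $s\to0$.
\end{proof}

The next lemma disposes of the critical set; compare \cite{BPP}. Its constants may depend on $p$ and $\eps$.

\begin{lemma}\label{Lcrit}
Let $\Phi=1+|DN|+|\nabla_\eps\ell|$. Then $W^{p-1}\Phi^2$ is integrable on bounded subsets of $\Omega\cap\{W>0\}$. Consequently, suppose that a field $V$ satisfies $|V|\le CW^{p-1}\Phi$ and $|\dv V|\le CW^{p-1}\Phi^2$ locally on $\{W>0\}$. Then its divergence formula holds weakly in $\Omega$, with $V$ and $\dv V$ extended by zero to $\{W=0\}$.
\end{lemma}

\begin{proof}
Let $\vartheta=\vartheta_0(\ell-\log\delta)$, where $\vartheta_0$ is smooth and increases from $0$ to $1$ on $[0,1]$. Let $\xi\in C_c^\infty(\Omega)$. By \eqref{eq},
\[
H_\eps^2+(p-1)H_\eps N\ell=H_\eps W,\qquad H_\eps N\ell\le\frac{W^2}{4(p-1)} .
\]
The last two terms of \eqref{ric} are $O(1+\mathcal S^{1/2})$, and $H_\eps^2\le2n\mathcal S$. Integrating the divergence of $\xi^2\vartheta W^{p-1}(H_\eps N-\nabla^T\ell)$ and using Young's inequality, we therefore get
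\[
\int\xi^2\vartheta\,W^{p-1}(\mathcal S+|\nabla^T\ell|^2)\le C
\]
independently of $\delta$. By \eqref{trace} and \eqref{eq} this controls all of $\Phi$. For the second claim, multiply $V$ by $\vartheta$ and let $\delta\to0$, using dominated convergence.
\end{proof}

This lemma and (C1) justify all the integrations by parts below. From now on $C$ is independent of $p$ and $\eps$, and $\varphi\ge0$ is Lipschitz with compact support in $[0,\infty)$.

\begin{proposition}\label{PM}
Let $1+\frac3{2n}<\kappa\le2$. Then
\begin{equation}\label{monoM}
\varphi(0)\int_{\partial E}w^\kappa\M_\eps\,d\sigma_\eps+\int_\Omega\varphi'(u)w^\kappa\M_\eps W\ge\int_\Omega\varphi(u)w^\kappa\big(\mathcal G-C(p-1)(\cN+\eps^{-2})\big).
\end{equation}
If $p$ is close to $1$, depending only on $n$, then
\begin{equation}\label{globM}
\int_{\partial E}w^\kappa\M_\eps\,d\sigma_\eps+C\frac{p-1}{\eps^2}\int_\Omega w^\kappa\ge\int_\Omega w^\kappa\Big(\big(\kappa-1-\tfrac3{2n}\big)H_\eps^2+\tfrac1{16n}\cN\Big).
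\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq}, $\dv(w^\kappa Z)=w^\kappa\big(-\mathcal G+\kappa(p-1)\ip Z{\nabla^T\ell}\big)$. Testing with $\varphi(u)$ and using \eqref{G} gives \eqref{monoM}. Now take $\varphi(s)=\min\{1,(s_0+1-s)_+\}^2$. Since $\M_\eps^2\le C\cN$, the term containing $\varphi'$ is at most
\[
\tfrac1{32n}\int\varphi(u)w^\kappa\cN+C\int_{\{u>s_0\}}w^\kappa W^2 .
\]
The last integral tends to zero as $s_0\to\infty$, by \eqref{flux} and the boundedness of $W$. Now \eqref{G} gives \eqref{globM}.
\end{proof}

\begin{proposition}\label{PW}
Let $n\ge3$, $\frac1{2m^2}\le\beta\le1$ and $1\le\kappa\le2$, and put $\mathcal W=W^\beta\big(H_\eps-\frac\beta{\beta+1}W\big)$. If $p$ is close to $1$, depending only on $n$, then
\begin{multline}\label{monoW}
\varphi(0)\int_{\partial E}\mathcal W\,d\sigma_\eps+\int_\Omega\varphi'(u)e^{-\kappa u}\,\mathcal W\,W\\
\ge\int_\Omega\varphi(u)e^{-\kappa u}W^\beta\Big[\Big(\frac{\kappa-1}{\beta+1}-C(p-1)\Big)W^2+\frac m2\frac{(Tu)^2}{W^2}+(H_\eps-W)^2\Big].
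\end{multline}
\end{proposition}

\begin{proof}
Let $V=e^{-\kappa u}W^\beta\big(\mathcal X-\frac\beta{\beta+1}WN\big)$. In $\dv V$ the terms containing $\nabla^T\ell$ or $\hat b$ are, after removing the factor $e^{-\kappa u}W^\beta$, at most
\[
-\beta|\nabla^T\ell|^2+\tfrac2m|\beta-1||\hat b||\nabla^T\ell|-2|\hat b|^2 .
\]
This is nonpositive because $(\beta-1)^2\le2m^2\beta$. Write $y=H_\eps-W=-(p-1)N\ell$. Proposition \ref{PX} then gives
\[
e^{\kappa u}W^{-\beta}\dv V\le-\frac{\beta y^2}{p-1}+y^2+\Big(2-\kappa-\frac\beta{\beta+1}\Big)yW-\frac{\kappa-1}{\beta+1}W^2-\frac m2\rho^2a^2 .
\]
Apply Young's inequality to $yW$ and test with $\varphi(u)$.
\end{proof}

We finally record the behaviour of the boundary terms. Let $U$ be a defining function of $E$ with unit Euclidean gradient on $\partial E$. Then $\sigma_\eps$ has density $|\nabla_\eps U|$ with respect to Euclidean area, and $|H_\eps|+|\M_\eps|\le C/|\nabla_\eps U|$. By (C2) and dominated convergence, as $\eps\to0$,
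\begin{equation}\label{bdry}
\sigma_\eps\to\sigma,\qquad\M_\eps\,\sigma_\eps\to(H+\lambda)\,\sigma,\qquad(H_\eps)_+^q\,\sigma_\eps\to H_+^q\,\sigma\quad(1\le q\le2)
\end{equation}
in total variation on $\partial E$.

\section{Convergence of the curvatures along the weak flow}
We work in the setting of Theorem \ref{T3}. An index $j$ refers to $u_j=u_{p_j}^{\eps_j}$, and $H_j$ stands for $H_{\eps_j}$. Quantities without an index refer to $u$. We write $\tau=Tu$, and let $N$ be any measurable unit field on $\{W=0\}$. We use the following results of \cite{PV}:
\begin{itemize}
\item $W_j+|\tau_j|\le C$ (Corollary 1.3, Proposition 7.1 and Lemma 7.2);
\item the $u_j$ are uniformly proper (Proposition 5.5);
\item $W_j\rightharpoonup W$ (proof of Proposition 8.5);
\item $u$ minimizes $\tilde u\mapsto\int|\nabla_\eps\tilde u|+\tilde uW$ among its compactly supported Lipschitz perturbations (Proposition 8.5).
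\end{itemize}
By \eqref{globM} with $\kappa=2$, \eqref{vol} and \eqref{bdry},
\begin{equation}\label{L2}
\int_\Omega w_j^2\cN_j\le C,\qquad\text{hence}\qquad\int_KW_j\cN_j\le C_K\quad\text{for bounded }K\subset\Omega.
\end{equation}

\begin{proposition}\label{Pconv}
Up to a subsequence, $\nabla_{\eps_j}u_j\to\nabla_\eps u$ almost everywhere. Moreover $\dv\Theta\in L^2_{loc}$ and, weakly in $L^2$ on bounded subsets of $\Omega$,
\[
W_jH_j\rightharpoonup W^2,\qquad W_j\M_j\rightharpoonup W(W+\rho^3\lambda).
\]
If $\eps=0$, then also $W_j\hat\lambda_j\rightharpoonup W\lambda$ and $W_j\varsigma_j\rightharpoonup0$.
\end{proposition}

\begin{proof}
Since $W_j\rightharpoonup W$ and $W_jN_j\rightharpoonup WN$, for bounded $K$ we have
\begin{equation}\label{normals}
\int_KW_j|N_j-N|^2=2\int_K\big(W_j-\ip{W_jN_j}N\big)\to0,\qquad\int_{K\cap\{W=0\}}W_j\to0 .
\end{equation}
By \eqref{L2}, all four products in the statement tend to zero in $L^1(K\cap\{W=0\})$.

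\emph{Step 1.} We claim that for compact $K\subset\{u>0\}$
\begin{equation}\label{defect}
\lim_{\delta\to0}\limsup_j\int_{K\cap\{W_j<\delta\}}\tau_j^2=0 .
\end{equation}
Drop the index $j$ in this step, and let $\xi=\varphi(u)$ with $\varphi\in C_c^\infty(0,\infty)$. Differentiating the equation along $T$ gives
\[
\dv\big(W^{p-2}(\nabla^T\tau+(p-1)(N\tau)N)\big)=pW^{p-1}N\tau .
\]
Test with $\xi^2\tau$. The terms without a sign have the form $\int g(u)W^{p-1}N(\tau^2)=-\int(g+g')(u)W^p\tau^2$, with $g$ bounded in $C^1$. Hence $\int\xi^2|\nabla^T\tau|^2\le C$.

Next multiply \eqref{null}, with $V=N$, by $\xi^2W^2$. Using \eqref{trace}, $\ip{JN}{D_TN}=\ip{JN}{\nabla^T\tau}/W$ and \eqref{L2}, we obtain
\[
2\int\xi^2|\nabla^TW|^2\le C+\int\xi^2\big(W|\nabla^T\tau|+2|\tau||\nabla^TW|+2WH_\eps\,NW\big).
\]
By \eqref{eq}, $WH_\eps\,NW\le N(W^3)/3$, whose contribution is bounded after an integration by parts. Thus $\int\xi^2|\nabla^TW|^2\le C$.

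Finally, test $\dv(J\nabla_0u)=-n\tau$ with $\xi^2\tau g(W)$, where $0\le g\le1$, $g=1$ on $[0,\delta]$, $g=0$ on $[\sqrt\delta,\infty)$ and $|Wg'|\le2/|\log\delta|$. Since $J\nabla_0u$ is tangent to the level sets,
\[
n\int\xi^2\tau^2g(W)\le\int\xi^2\big(Wg\,|\nabla^T\tau|+|\tau||Wg'||\nabla^TW|\big)\le C\big(\sqrt\delta+|\log\delta|^{-1}\big).
\]
This proves \eqref{defect}. Together with \eqref{normals}, it shows that $\tau_j|N_j-N|\to0$ in $L^1_{loc}(\{u>0\})$.

\emph{Step 2.} By \eqref{trace} and \eqref{normals},
\[
W_jH_jN_j+\tau_jJN_j=-\dv\big(W_j(I-N_j\otimes N_j)\big)\rightharpoonup-\dv\big(W(I-N\otimes N)\big)
\]
weakly in $L^2_{loc}$; if $\eps=0$ we consider only the horizontal components. To identify the limit, compare $u$ with its composition with the flow of a compactly supported field $V$, taken horizontal if $\eps=0$. Since $[E_i,V]=D_{E_i}V+\ip{JE_i}VT$, minimality gives
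\[
\Big|\int_{\{W>0\}}W\big(\ip{D_NV}N-\dv V\big)+\ip{W^2N+\tau JN}V\Big|\le\int_{\{W=0\}}|\tau||V| .
\]
Therefore
\begin{equation}\label{weakH}
-\dv\big(W(I-N\otimes N)\big)=W^2N+\tau JN\qquad\text{a.e. on }\{W>0\}.
\end{equation}
Take the scalar product with $N$. By Step 1, \eqref{L2} and \eqref{normals} we get $W_jH_j\rightharpoonup W^2$. On the other hand, \eqref{eq} gives
\[
W_j^2-W_jH_j=(p_j-1)\big(\dv(W_jN_j)-W_jH_j\big)\to0
\]
in distributions. So $W_j^2\rightharpoonup W^2$, and the gradients converge strongly in $L^2_{loc}$.

\emph{Step 3.} By \eqref{tensors} and \eqref{L2}, $\dv\Theta_j$ is bounded in $L^2$ on bounded sets, so it converges weakly to $\dv\Theta$. Since $2mW_j\hat\lambda_j=\ip{\dv\Theta_j}{J\nu_j}$, the claims on $\M_j$ and $\hat\lambda_j$ follow from the a.e.\ convergence of the gradients. In the same way
\[
W_j\varsigma_j=W_jH_j+\ip{\dv(h_j(I-\nu_j\otimes\nu_j))}{\nu_j},
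\]
and for $\eps=0$ this tends weakly to zero by \eqref{weakH}.
\end{proof}

\section{Construction of local perturbations}
Call a smooth function $U$ \emph{admissible} if it satisfies two conditions. First, it equals $\|\cdot\|^4-1$ outside a compact set disjoint from the $t$-axis. Second, off this axis $\nabla_0U\ne0$ and the level sets have $H>0$. The function $\|\cdot\|^4-1$ is admissible, with $H=(Q-1)|z|/\|\cdot\|^2$. If $U$ is admissible, then $\{U<0\}$ is outward minimizing. Indeed $\nabla_0U/|\nabla_0U|$ has nonnegative divergence, the axis being removable, so it is a subcalibration.

Fix an admissible $U$ and a point $g_0\in\{U=0\}$ off the axis, and let $H_0=H(g_0)$. A \emph{perturbation of size $r$} is a smooth function $F\ge0$ such that $U-F$ is admissible, $F$ is supported in $B_{L_0r}(g_0)$ with $L_0=L_0(n)$, and $\sup F\to0$ as $r\to0$. We denote by $\Delta$ the change of an integral when $\{U=0\}$ is replaced by $\{U=F\}$.

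In the proofs we normalize $g_0=0$ and $\nabla_0U(0)=X_1$, by a left translation, a unitary rotation and a multiplication of $U$ by a constant. Constants depending on $U$ and $g_0$ are denoted by $C_U$.

\begin{lemma}\label{Lbump}
Let $n\ge2$ and $c\ne1$. There is $\gamma=\gamma(n,c)>0$ such that for all small $r$ there is a perturbation of size $r$ with $\Delta\int(H+c\lambda)\,d\sigma\le-\gamma H_0r^{Q-1}$. If $c>1$, it also satisfies $\Delta\int H\,d\sigma\ge0$.
\end{lemma}

\begin{proof}
\emph{The profile.} Let $G=\R\times\He^{n-1}$, with first coordinate $y$ and sub-Laplacian $\Delta_G$. Its homogeneous dimension is $Q-1$. By \cite{Fo}, $-\Delta_G$ has a positive fundamental solution $\Gamma$, smooth off the origin and homogeneous of degree $3-Q$. Let $g\in C_c^\infty(G)$ be nonnegative, even in $y$ and positive on the closed unit ball. With $\delta_r$ the dilations, put
\[
\phi=\sum_{i\ge0}2^{-i/2}\,2^{i(3-Q)}(g*\Gamma)\circ\delta_{2^{-i}} .
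\]
Then, for left-invariant derivatives of homogeneous order $j$,
\begin{equation}\label{profile}
\phi>0,\qquad|\nabla^j\phi|\le C_j(1+\|\cdot\|)^{3-Q-j},\qquad-\Delta_G\phi\ge c_0(1+\|\cdot\|)^{\frac12-Q}.
\end{equation}
The quadratic form $\mathcal B(\phi)=\int_G\partial_y\phi\,\partial_t\phi$ vanishes at $\phi$ by symmetry. Its differential there is nonzero, since $\partial_y\partial_t\phi\not\equiv0$. After a small compactly supported change of $\phi$ we may thus assume both \eqref{profile} and $(1-c)\mathcal B(\phi)<0$.

Use coordinates $(x_1,\xi)$ on $\He^n$, where $\xi=(y_1,x_2,y_2,\dots,x_n,y_n,t-x_1y_1/2)\in G$. Then $X_1=\partial_{x_1}-y\partial_t$, and the other horizontal fields are those of $G$. Define $r_1\ll r$ by $r_1^{Q-2}=H_0r^{Q-1}$, and let
\[
F=\mu\,r_1\,\phi(\delta_{1/r_1}\xi)\,\eta_1(\delta_{1/r}\xi)\,\eta_2(x_1/r)^4 .
\]
Here $\eta_1,\eta_2$ are cutoffs supported in the unit ball and equal to $1$ on the ball of radius $1/2$. The constant $\mu>0$ is small, depending only on $n$ and $c$. Put $R=r_1+\|\xi\|$ and $\varpi=(r_1/R)^{Q-2}$. Then
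\[
F\le C\mu\varpi R,\qquad|\nabla_0F|\le C\mu\varpi\eta_2^3,\qquad|\nabla_0^2F|\le C\mu\varpi(\eta_2^4/R+\eta_2^2/r).
\]

\emph{Admissibility.} On the support of $F$ the gradient of $U-F$ differs from $X_1$ by at most $C_Ur+C|\nabla_0F|$, so it does not vanish. Its length times the mean curvature is at least
\[
H_0-\Delta_GF-C_U(r+|\nabla_0F|)-(C_Ur+C|\nabla_0F|)\,|\nabla_0^2F| .
\]
Where $\|\xi\|\ge r/2$ we have $\varpi\to0$ and $|\nabla_0^2F|\le C\mu H_0$, so this is positive. Where $\|\xi\|\le r/2$,
\[
-\Delta_GF\ge c_0\mu\eta_2^4\varpi R^{-1}(r_1/R)^{1/2}=:\mathcal P .
\]
In this region $|\nabla_0F||\nabla_0^2F|\le C\mu\mathcal P$, because $\varpi\le(r_1/R)^{1/2}$. Next $r\mu\varpi\eta_2^4/R=o(\mathcal P)$, because $r\ll(r_1/r)^{1/2}$. The remaining errors are at most $o(1)+C_U\mu\varpi\eta_2^2\le H_0/2+C_U\mu\varpi\eta_2^4$, and the last term is $o(\mathcal P)$. Hence $U-F$ is admissible.

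\emph{The gain.} For $\tau\in[0,1]$, the part of $\{U=\tau F\}$ in the support of $F$ is a graph over $\xi$ on which $\eta_2=1$. Its speed $f$ satisfies $f\,d\sigma=F\,d\xi/\partial_{x_1}U=(1+o(1))F\,d\xi$. On it $|A|+|a|\le C_U+C\mu\varpi/R$, and
\[
ea=-\tau\,\partial_y\partial_tF+O(\mu^2\varpi^2/R^2)+O\big(C_U(1+r\varpi/R^2)\big).
\]
By \eqref{var} and \eqref{varH}, the derivative of $\int(H+c\lambda)\,d\sigma$ in $\tau$ equals $\int f\big(2(1-c)ea+O(|A|^2+a^2)\big)d\sigma$. On $\{\|\xi\|\le r\}$ we have $\int(\varpi^2/R)\,d\xi\le Cr_1^{Q-2}$ and $\int\varpi R\,d\xi\le Cr^2r_1^{Q-2}$. Integrating by parts in $y$, and then integrating in $\tau$, we conclude that
\[
\Delta\int(H+c\lambda)\,d\sigma=H_0r^{Q-1}\big[(1-c)\mu^2\mathcal B(\phi)+O(\mu^3)+o(1)\big].
\]
This proves the first claim. The same computation with $c=0$ and the same $\phi$ proves the second.
\end{proof}

\begin{lemma}\label{Lcorr}
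Let $n=1$ and $q\ne0$. There is $\gamma=\gamma(q)>0$ such that for all small $r$ there is a perturbation of size $r$ with $\Delta\int H^qd\sigma\le-\gamma H_0^qr^3$.
\end{lemma}

\begin{proof}
Let $\nu,e$ be the fields associated with $U$, and define $\mathfrak t$ near $0$ by $e\mathfrak t=0$ and $\mathfrak t=t$ on $\{y=0\}$. Then $\nu\mathfrak t=0$ on $\{y=0\}$ and $e\nu\mathfrak t(0)=-1$. So $\nu\mathfrak t$ is $-y$ times a smooth function equal to $1$ at $0$.

Let $\psi(\mathsf y,\mathsf s)\ge0$ be smooth, supported in $|\mathsf y|<1$ and $1$-periodic in $\mathsf s$. With a cutoff $\eta_2$ as above and a small constant $\mu=\mu(q)>0$, set
\[
F=H_0r^2\,\mathsf m\,\psi(\mathsf y,\mathsf s),\qquad\mathsf y=\frac yr,\quad\mathsf s=\frac{\mathfrak t}{H_0r^3},\quad\mathsf m=\mu\,\eta_2(\mathfrak t/r^2)\,\eta_2(U/r).
\]
On functions of $(\mathsf y,\mathsf s,\mathsf m)$ the fields $re$ and $H_0r^2\nu$ act as $\partial_{\mathsf y}$ and $-\mathsf y\partial_{\mathsf s}$, up to errors $O(r)$. These errors remain $O(r)$ after one more application of either field. Hence $|\nabla_0(U-F)|=\mathsf G+O(r)$, and the normal is rotated by the angle $H_0r(\mathsf b+O(r))$, where
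\[
\mathsf G=1+\mathsf m\,\mathsf y\,\psi_{\mathsf s},\qquad\mathsf b=-\mathsf m\,\psi_{\mathsf y}/\mathsf G .
\]
In $\He^1$ the mean curvature is the derivative of the angle of the normal along the horizontal tangent. The new mean curvature is therefore
\[
H_0(1+\mathsf b_{\mathsf y}+\mathsf y\,\mathsf b\,\mathsf b_{\mathsf s})+O(r)>0,
\]
so $U-F$ is admissible. The coordinates $(U,y,\mathfrak t)$ have Jacobian $1+O(r)$, so on $\{U=F\}$ we have $d\sigma=(\mathsf G+O(r))\,dy\,d\mathfrak t$. Average over the fast variable $\mathsf s$ and expand in $\mu$. The linear terms integrate to zero, and an integration by parts in $\mathsf y$ gives
\[
\Delta\int H^qd\sigma=H_0^qr^3\Big[q\mu^2\|\eta_2\|_{L^2}^2\int_{-1}^1\!\int_0^1\Big(\psi_{\mathsf y}\psi_{\mathsf s}+\frac{q-1}2\psi_{\mathsf{yy}}^2\Big)d\mathsf s\,d\mathsf y+O(\mu^3)+o(1)\Big].
\]
Take $\psi=\eta_2(2\mathsf y)(1+\cos(2\pi j\mathsf s+\mathsf y))$ with $j\in\mathbb Z\setminus\{0\}$. The integral of $\psi_{\mathsf y}\psi_{\mathsf s}$ is a positive constant times $j$, while that of $\psi_{\mathsf{yy}}^2$ does not depend on $j$. It suffices to choose $|j|$ large with $qj<0$, and then $\mu$ small.
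\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Filling in the bounded components of $\Omega$ removes components of $\partial E$ and does not decrease $P^*(E)$. Outward minimizing sets have no such components. So we may assume that $\Omega$ is connected.

Fix $\eps$. By Lemma \ref{Lbasic} we can let $p\to1$ along a sequence for which $\cC\to\cC_\infty\ge P^*(E)$. Put $j=\kappa+\frac1{Q-1}$ and $\alpha=2j-\kappa$, so that $\alpha-\frac Q{Q-1}=j-1$. By \eqref{eq}, $\dv(w^jN)=-(j-1)w^jH_\eps$. Test this with $\min\{u/s,1\}$, cutting off at infinity as in Proposition \ref{PM}. Since $W^{1+j(p-1)}\ge W^p-j(p-1)$, formula \eqref{flux} gives
\[
(j-1)\int_\Omega w^j|H_\eps|\ge\frac1s\int_{\{u<s\}}w^jW\ge e^{-js}\Big(\cC-\frac{j(p-1)}s|\{u<s\}|\Big).
\]
Let $p\to1$ and then $s\to0$. By the Cauchy--Schwarz inequality and \eqref{vol},
\[
\liminf_{p\to1}\int_\Omega w^\kappa H_\eps^2\ge\frac{\cC_\infty^2}{(j-1)^2}\Big(\limsup_{p\to1}\int_\Omega w^\alpha\Big)^{-1}\ge\frac{I_n^{\frac Q{Q-1}}\,\cC_\infty^{\frac{Q-2}{Q-1}}}{(j-1)\alpha}.
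\]
The error term in \eqref{globM} tends to zero. Hence we can choose $p=p(\eps)$ so that $g_\eps=W^{p-1}|_{\partial E}$ satisfies
\begin{equation}\label{g}
g_\eps\le1+\eps,\qquad\int_{\partial E}g_\eps\,d\sigma_\eps\ge P^*(E)-\eps,
\end{equation}
and
\[
\int_{\partial E}g_\eps^\kappa\,\M_\eps\,d\sigma_\eps\ge c_nI_n^{\frac Q{Q-1}}P^*(E)^{\frac{Q-2}{Q-1}}-\eps .
\]
Letting $\eps\to0$ and using \eqref{bdry}, we obtain the inequality for $(H+\lambda)_+$. If $P^*(E)=P(E)$, then \eqref{g} forces $g_\eps\to1$ in $L^1(\sigma)$. The left-hand side then converges to $\int_{\partial E}(H+\lambda)\,d\sigma$, which proves \eqref{mink}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Again we may assume that $\Omega$ is connected. Let $q_0=1+\frac1{2m^2}$, and apply Proposition \ref{PW} with $\kappa=2$ and $\beta=q_0+p-2$. Since $\frac\beta{\beta+1}\ge\frac{q_0-1}{q_0}$, Young's inequality gives $\mathcal W\le W^{p-1}(H_\eps)_+^{q_0}$. We remove the cutoff as in Proposition \ref{PM}, now using the term $(H_\eps-W)^2$, and obtain
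\[
\int_{\partial E}W^{p-1}(H_\eps)_+^{q_0}\,d\sigma_\eps\ge\frac13\int_\Omega e^{-2u}W^{\beta+2}.
\]
By \eqref{flux}, $\int_\Omega e^{-2u}W^p=\cC$. Thus H\"older's inequality and \eqref{vol} bound the right-hand side below by $c(n)\,\cC^{1-q_0/(Q-1)}$ for $p$ close to $1$. Choose $p=p(\eps)$ so that \eqref{g} also holds. By \eqref{bdry} and H\"older's inequality for the measure $g_\eps\sigma$, whose mass is at most $\cC$,
\[
c(n)\,\cC^{1-\frac{q_0}{Q-1}}-o(1)\le\int_{\partial E}g_\eps H_+^{q_0}d\sigma\le\Big((1+\eps)\int_{\partial E}H_+^q\,d\sigma\Big)^{\frac{q_0}q}\cC^{1-\frac{q_0}q}.
\]
Since $q\le Q-1$ and $\cC\ge P^*(E)-\eps$, the conclusion follows as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We pass to the limit in \eqref{monoM} with $\kappa=2$ and smooth $\varphi$. The error terms vanish by \eqref{L2}, \eqref{vol} and $p_j-1=o(\eps_j^2)$. The weights $w_j$ are uniformly bounded and converge to $e^{-u}$ a.e.\ on $\{W>0\}$. By Proposition \ref{Pconv} and the coarea formula, the term containing $\varphi'$ therefore tends to $\int\varphi'e^{-2s}M\,ds$. Taking $\varphi(0)=0$ and using $\mathcal G\ge0$ proves (2).

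Let $\eps=0$. On $\{W>0\}$ we have $\rho_j\to1$ a.e., and by Proposition \ref{Pconv} the bounded sequence $w_j(H_j,\varsigma_j,\hat\lambda_j)$ converges weakly in $L^2$ on bounded sets to $e^{-u}(H,0,\lambda)$. The quadratic form $G_0$ is nonnegative, hence convex, and its value at $(H,0,\lambda)$ is $2H(H+\lambda)-H^2+(H-2n\lambda)^2$. Lower semicontinuity and $\mathcal G\ge\rho^2G_0$ give, for $\varphi(0)=0$,
\[
\int\varphi'e^{-2s}M\,ds\ge\int\varphi e^{-2s}\Big(2M-\int_{\Sigma_s}\Big(H-\frac{(H-2n\lambda)^2}H\Big)d\sigma\Big)ds .
\]
This is the first inequality in (1). The second is the pointwise bound $4n\lambda-4n^2\lambda^2/H\le\kappa_n(H+\lambda)$, which holds because $(4n-\kappa_n)^2=16n^2\kappa_n$.

If $E$ is outward minimizing, then $W_j\le C$ and Lemma \ref{Lbasic} give $W_j^{p_j-1}\to1$ in $L^1(\sigma)$ on $\partial E$, as in the proof of Theorem \ref{T1}. The boundary term in \eqref{monoM} then converges to $\varphi(0)\int_{\partial E}(H+\lambda)\,d\sigma$. So the last displayed inequality holds for all $\varphi$ with this term added on the left, which yields the bound on $M(s)$.

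For (3), take $\beta=\kappa=1$ and $\varphi(0)=0$ in \eqref{monoW}. By Proposition \ref{Pconv}, $\mathcal W_jW_j\rightharpoonup W^3/2$. The integral of $(Tu)^2/W$ is lower semicontinuous by convexity, and the claim follows from the coarea formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Outward minimizing sets have $H\ge0$. So for $0<c\le1$ we have $H+c\lambda\ge c(H+\lambda)$, and Theorem \ref{T1} applies.

For the negative statements we iterate the lemmas of Section 6, with $q=1$ if $n\ge2$. Let $U$ be admissible and $\Sigma=\{U=0\}$. Then $\int_\Sigma H^qd\sigma<\infty$; for $n=1$ this is where $q>-3$ is used. Choose a compact subset of $\Sigma$, disjoint from the axis, which carries half of this integral. For each of its points $g$ choose $r$ so small that the relevant lemma applies and
\[
\int_{\Sigma\cap B_{5L_0r}(g)}H^qd\sigma\le C(n)\,H(g)^q\,r^{Q-1}.
\]
Vitali's lemma gives finitely many disjoint balls $B_{L_0r_i}(g_i)$ with $\sum_iH(g_i)^qr_i^{Q-1}\ge c(n)\int_\Sigma H^qd\sigma$. Perturbing in all of them produces an admissible function for which the functional under consideration has decreased by at least $\gamma'\int_\Sigma H^qd\sigma$. Here $\gamma'>0$ does not depend on $U$.

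Start from $\|\cdot\|^4-1$ and repeat this step, with perturbations so small that the sets $E_i$ obtained satisfy $B_1\subset E_i\subset B_{1+\delta}$. They are outward minimizing, and so is $B_1$. Hence $P(B_1)\le P(E_i)\le P(B_{1+\delta})$.

If the functional is $\int H^qd\sigma$, it decreases geometrically to zero. This proves (2), and also (1) for $c=0$. For $c<0$, the same sets give
\[
\int(H+c\lambda)\,d\sigma=(1-c)\int H\,d\sigma+c\int(H+\lambda)\,d\sigma<0
\]
for large $i$, by Theorem \ref{T1}. For $c>1$, Lemma \ref{Lbump} ensures that $\int H\,d\sigma$ does not decrease along the iteration. Each step then lowers $\int(H+c\lambda)\,d\sigma$ by at least a fixed amount, so it tends to $-\infty$.
\end{proof}

\end{document}
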